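\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title[Product-one sequences over the infinite dihedral group]{On product-one sequences over the infinite dihedral group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0$ be a finite subset of the infinite dihedral group. A theorem of Fadinger and Zhong says that the monoid of product-one sequences over $G_0$ is $v$-noetherian with finite catenary degree, and it determines when this monoid is weakly Krull, tame, or locally tame. We give a short proof of the whole theorem, based on reducing multiplicities modulo two. The original characterization of the weakly Krull property needs a correction, which we supply.
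\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G_0$ be a subset of a group. The finite multisets of elements of $G_0$ that multiply to the identity in at least one order are called product-one sequences, and under concatenation they form a commutative monoid $\mathcal B(G_0)$. Over an abelian group this is a Krull monoid. In general, removing a product-one subsequence from a product-one sequence need not leave a product-one sequence, and this makes divisibility in $\mathcal B(G_0)$ hard to control.

Most of the literature on these monoids concerns finite groups (\cite{CDG, Oh20, GGOZ}; see \cite{Oh26, OY} for recent work on catenary degrees and on generalizations). Fadinger and Zhong \cite{FZ} extended the theory to infinite groups. Their main theorem on the infinite dihedral group, \cite[Theorem 5.1]{FZ}, describes in five parts the ideal theory and the arithmetic of $\mathcal B(G_0)$ for every finite subset $G_0$. Their proof, the only one known to us, has three long components. Finite generation of an auxiliary monoid is obtained by studying unbounded families of atoms. The weakly Krull property is settled by seven auxiliary results and a case analysis of $2$-adic valuations. The catenary degree is bounded by chains of factorizations that rebuild a prescribed atom two terms at a time.

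We prove all five parts (Theorem \ref{main}) and replace each of these components by one short argument. The first gives way to Dickson's Lemma in each parity class. For the second, we show that, outside some easy cases, the monoid is weakly Krull exactly when all coordinates can be minimized simultaneously in each class modulo $2$ of a lattice of relations. For the third, we observe that an element with a long factorization has a fixed square divisor which can be split off from any of its factorizations in a single bounded step. Section \ref{3} contains three general lemmas, and Section \ref{4} contains the proof, which quotes only the standard facts listed in Section \ref{2}. The companion result for the whole group follows in a few lines (Theorem \ref{whole}). The lattice criterion also shows that \cite[Theorem 5.1.2]{FZ} is false as stated for certain sets containing a rotation together with its inverse (Example \ref{example}), so we prove that part in corrected form.

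Several ingredients are taken from \cite{FZ} and are proved again here. They are the description of product-one sequences by signs, the description of prime ideals, the use of Dickson's Lemma in residue classes (applied there to sets of torsion elements), the outline of the proof of part 1, and the test sequences and the counting of reflections in parts 3 and 4. Sequences with a vanishing signed sum are studied in their own right in \cite{BMOS, FGRZ}. Our lattice argument is modelled on Tutte's regular chain groups and on the fact that the four-point line is not a binary matroid \cite{Tu}.

\section{Preliminaries} \label{2}

We write $\N$ for the positive and $\N_0$ for the nonnegative integers. Our terminology is that of \cite{GHK}.

\smallskip
\noindent
\textbf{Monoids.} All monoids are commutative and cancellative. Let $H$ be a monoid with quotient group $\mathsf q(H)$. For $X\subseteq \mathsf q(H)$, let $(H:X)=\{y\in\mathsf q(H)\colon yX\subseteq H\}$. Then $H$ is \emph{$v$-noetherian} if and only if every $X\subseteq H$ has a finite subset $E$ with $(H:E)=(H:X)$ (\cite[Proposition 2.1.10]{GHK}). It is a \emph{G-monoid} if there is an $a\in H$ such that every element divides a power of $a$. It is \emph{seminormal} if it contains every $x\in\mathsf q(H)$ with $x^2,x^3\in H$. The \emph{complete integral closure} $\widehat H$ consists of those $x\in\mathsf q(H)$ for which some $c\in H$ satisfies $cx^n\in H$ for all $n\in\N$. Let $\mathfrak X(H)$ be the set of minimal nonempty prime ideals, and let $H_{\mathfrak p}=(H\setminus\mathfrak p)^{-1}H$. Then $H$ is \emph{weakly Krull} if $H=\bigcap_{\mathfrak p\in\mathfrak X(H)}H_{\mathfrak p}$ and each element lies in only finitely many $\mathfrak p\in\mathfrak X(H)$.

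A submonoid $H$ of a free abelian monoid $\mathcal F(P)$ is \emph{saturated} if $H=\mathsf q(H)\cap\mathcal F(P)$. If moreover each $p\in P$ is a greatest common divisor of elements of $H$, then the inclusion is a \emph{divisor theory}, and $\mathcal C(H)=\mathsf q(\mathcal F(P))/\mathsf q(H)$ is the \emph{class group}.

\smallskip
\noindent
\textbf{Factorizations.} Let $H$ be reduced and atomic, and suppose that the set $\mathsf L(a)$ of factorization lengths is finite for each $a\in H$. We write $\mathcal L(H)$ for the family of these sets, $\Delta(H)$ for the set of differences of consecutive elements in them, and $\mathcal U_k(H)$ for the union of those containing $k$. We put $\lambda_k(H)=\min\mathcal U_k(H)$ and $\rho_k(H)=\sup\mathcal U_k(H)$. The \emph{elasticity} $\rho(H)$ is the supremum of the ratios $\max\mathsf L(a)/\min\mathsf L(a)$, where $0/0=1$. It is \emph{accepted} if the supremum is attained.

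The \emph{distance} of two factorizations is the larger of their lengths after common atoms have been cancelled. The \emph{catenary degree} $\mathsf c(H)$ is the least $N\le\infty$ such that any two factorizations of an element are joined by a chain of factorizations with consecutive distances at most $N$. For an atom $u$, let $\mathsf t(H,u)$ be the least $N\le\infty$ such that every factorization of an element of $uH$ is within distance $N$ of a factorization of that element containing $u$. Let $\omega(H,u)$ be the least $N\le\infty$ such that every product divisible by $u$ has a subproduct of at most $N$ factors divisible by $u$. The suprema over all atoms are $\mathsf t(H)$ and $\omega(H)$. The monoid is \emph{tame} if $\mathsf t(H)$ is finite, and \emph{locally tame} if each $\mathsf t(H,u)$ is finite.

An \emph{almost arithmetical progression} (AAP) with difference $d$ and bound $M$ is a set $y+(L'\cup L^*\cup L'')\subseteq y+d\Z$, where $L^*$ is an arithmetical progression with difference $d$ and minimum $0$, $L'\subseteq[-M,-1]$, and $L''\subseteq\sup L^*+[1,M]$. Here $L''=\emptyset$ if $L^*$ is infinite. If $\Delta(H)=\emptyset$, then $\mathcal U_k(H)=\{k\}$ counts as an AAP with difference $\min\emptyset=0$.

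We use the following standard facts.
\begin{itemize}
\item[(F1)] (Dickson's Lemma, \cite[Theorem 1.5.3]{GHK}) If $P$ is finite, then every $X\subseteq\mathcal F(P)$ has a finite subset $E$ with $X\subseteq E\mathcal F(P)$.
\item[(F2)] A saturated submonoid of $\mathcal F(P)$ is Krull (\cite[Proposition 2.4.4]{GHK}), hence $v$-noetherian, completely integrally closed, and weakly Krull. By (F1), it is finitely generated if $P$ is finite.
\item[(F3)] A reduced finitely generated monoid is tame and has accepted elasticity (\cite[Theorem 3.1.4]{GHK}).
\item[(F4)] We have $\sup\Delta(H)\le\mathsf c(H)\le\omega(H)\le\max\{1,\mathsf t(H)\}$ and $\min\Delta(H)=\gcd\Delta(H)$ (\cite[Sections 1.4 and 1.6]{GHK}, \cite[Section 3]{GK}).
\end{itemize}

\smallskip
\noindent
\textbf{Product-one sequences.} Let $G$ be a group and $G_0\subseteq G$. The elements of $\mathcal F(G_0)$ are called \emph{sequences}. Their products and powers are written $S\bdot T$ and $S^{[n]}$, and $\mathcal F(G_0)^{[2]}$ is the set of \emph{squares} $T^{[2]}$. A sequence $S$ has multiplicities $\mathsf v_g(S)$, length $|S|$, support $\supp(S)$, and \emph{parity vector} $(\mathsf v_g(S)\bmod 2)_{g\in G_0}$. The set $\pi(S)\subseteq G$ of products of its terms, taken in all orders, lies in one coset of the commutator subgroup $\langle G_0\rangle'$. We put
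\[
\mathcal B(G_0)=\{S\in\mathcal F(G_0)\colon 1_G\in\pi(S)\},\qquad
\mathcal B(G_0)^*=\{S\in\mathcal F(G_0)\colon \pi(S)\subseteq\langle G_0\rangle'\}.
\]
The \emph{Davenport constant} $\mathsf D(G_0)$ is the supremum of the lengths of the atoms of $\mathcal B(G_0)$. We abbreviate $\mathsf c(\mathcal B(G_0))$ to $\mathsf c(G_0)$, and likewise for the other invariants. A sequence can be partitioned in only finitely many ways, so each element of $\mathcal B(G_0)$ has a finite nonempty set of factorizations. That is, $\mathcal B(G_0)$ is an \emph{FF-monoid}.

\section{Algebraic and arithmetic properties for arbitrary groups} \label{3}

In this section $G_0$ is a subset of an arbitrary group.

\begin{lemma}\label{dickson}
If $G_0$ is finite, then every $X\subseteq\mathcal F(G_0)$ has a finite subset $E$ with $X\subseteq E\bdot\mathcal F(G_0)^{[2]}$.
\end{lemma}

\begin{proof}
Partition $X$ according to parity vectors and apply (F1) to each of the finitely many parts.
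\end{proof}

The argument for the next lemma goes back to \cite[Lemma 3.3]{Oh20} and \cite[Lemma 3.2]{FZ}. For $g\in G_0$, let $\mathfrak p_g$ be the prime ideal $\{S\in\mathcal B(G_0)\colon \mathsf v_g(S)>0\}$.

\begin{lemma}\label{primes}
The set $\mathfrak X(\mathcal B(G_0))$ consists of the minimal ones among the nonempty ideals $\mathfrak p_g$. If $G_0$ is finite, then $\mathcal B(G_0)$ is a G-monoid.
\end{lemma}

\begin{proof}
Let $S=g_1\bdot\ldots\bdot g_n$ with $g_1\cdots g_n=1_G$, and let $T_i\in\mathfrak p_{g_i}$ for each $i$. A cyclic shift shows that $g_i^{-1}\in\pi(T_i/g_i)$. Since $g_n^{-1}\cdots g_1^{-1}=1_G$, it follows that $S$ divides $T_1\bdot\ldots\bdot T_n$ in $\mathcal B(G_0)$. Hence a prime ideal containing $S$ contains one of the $\mathfrak p_{g_i}$, which gives the first assertion. For the second, take all $T_i$ equal to a fixed product-one sequence of largest support.
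\end{proof}

The last lemma is a case of a theorem of Gao and Geroldinger \cite[Theorem 4.2]{GG}. We include its short proof.

\begin{lemma}\label{unions}
Suppose that $\Delta(G_0)$ is finite, and that $\rho(G_0)$ is accepted or some $\rho_j(G_0)$ is infinite. Then, for all large $k$, the set $\mathcal U_k(G_0)$ is an AAP with difference $\min\Delta(G_0)$ and a bound independent of $k$.
\end{lemma}

\begin{proof}
We omit $G_0$ from the notation and may assume $\Delta\ne\emptyset$. Let $d=\min\Delta$ and $\delta=\max\Delta$. Then $\mathcal U_k\subseteq k+d\Z$, and consecutive elements of $\mathcal U_k$ differ by at most $\delta$. The $\delta$th power of an element with two lengths differing by $d$ has lengths $p,p+d,\ldots,p+\delta d$ for some $p\in\N$. So for $k>p$ the set
\[
\mathcal U_k\supseteq\mathcal U_{k-p}+\{p,p+d,\ldots,p+\delta d\}
\]
contains every $n\in k+d\Z$ with $\lambda_{k-p}+p\le n\le\rho_{k-p}+p$. It remains to bound the two ends.

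If some $\rho_j$ is infinite, then so is $\rho_{k-p}$ for all large $k$. If $\rho$ is attained at an element with maximal factorization length $n$, then the powers of this element give $k\rho-n\le\rho_k\le k\rho$ for all $k$, so $\rho_k-\rho_{k-p}\le p\rho+n$.

Finally, $\lambda_{k-p}\le\lambda_k+\delta$. This is clear if $\lambda_k>k-p$. Otherwise an element with lengths $\lambda_k$ and $k$ has a length $k-p-i$ with $0\le i<\delta$, and we multiply it by $i$ atoms.
\end{proof}

\section{On subsets of the infinite dihedral group} \label{4}

From now on $G=\langle\alpha,\tau\colon\tau^2=1,\ \alpha\tau=\tau\alpha^{-1}\rangle$. The elements $\alpha^a\tau$ are called \emph{reflections} and the elements $\alpha^a$ \emph{rotations}. The rotation $\alpha^a$ is \emph{positive} if $a>0$ and \emph{negative} if $a<0$.

\begin{theorem}[cf.\ {\cite[Theorem 5.1]{FZ}}]\label{main}
Let $G_0\subseteq G$ be finite and nonempty, and put $H=\mathcal B(G_0)$ and $H^*=\mathcal B(G_0)^*$.
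\begin{enumerate}
\item $H$ is a $v$-noetherian G-monoid with $(H:\widehat H)\neq\emptyset$, and $\widehat H$ equals $H^*$, which is finitely generated and Krull. If $\langle G_0\rangle\cong G$, then $\mathcal C(H^*)$ embeds into $G/G'\cong C_2\times C_2$.

\item $H$ is weakly Krull precisely in the following cases.
\begin{enumerate}
\item[(a)] $G_0\subseteq\langle\alpha\rangle$.
\item[(b)] $G_0\setminus\{1_G\}$ consists of at most three reflections.
\item[(c)] $G_0\setminus\{1_G\}=\{\alpha^k\tau\}\cup\{\alpha^i\colon i\in I\}\cup\{\alpha^{-j}\colon j\in J\}$ with $k\in\Z$ and nonempty $I,J\subseteq\N$, and there are pairwise coprime $b_i\in\N$, for $i\in I\cup J$, such that
\[
ib_i=\gcd(I\cup J)\prod_{j\in I\cup J}b_j\ \ (i\in I\cup J),\qquad b_i=1\ \ (i\in I\cap J).
\]
This includes all sets $\{\alpha^i,\alpha^{-j},\alpha^k\tau\}$ with $i,j\in\N$.
\end{enumerate}

\item The following conditions are equivalent.
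\begin{enumerate}
\item[(a)] $H$ is tame.
\item[(b)] $\omega(G_0)<\infty$.
\item[(c)] $\mathsf D(G_0)<\infty$.
\item[(d)] $G_0\subseteq\langle\alpha\rangle$ or $G_0\subseteq\langle\alpha\rangle\tau\cup\{1_G\}$.
\item[(e)] $H$ is finitely generated.
\end{enumerate}

\item The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $H$ is locally tame.
\item[(b)] $\rho(G_0)<\infty$.
\item[(c)] $\rho_k(G_0)<\infty$ for all $k\ge2$.
\item[(d)] $\rho(G_0)$ is accepted.
\item[(e)] $\mathcal B(G_0\cap\langle\alpha\rangle)\subseteq\{1_G^{[n]}\colon n\in\N_0\}$ or $G_0\subseteq\langle\alpha\rangle$.
\end{enumerate}

\item Both $\mathsf c(G_0)$ and $\Delta(G_0)$ are finite. For all large $k$, the set $\mathcal U_k(G_0)$ is an AAP with difference $\min\Delta(G_0)$ and a bound independent of $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{FZ}}]\label{whole}
The FF-monoid $\mathcal B(G)$ is not seminormal, not weakly Krull, and not locally tame. Its sets of lengths are $\{0\}$, $\{1\}$, and all finite nonempty subsets of $\N_{\ge2}$. In particular, $\Delta(G)=\N$, $\mathcal U_k(G)=\N_{\ge2}$ for $k\ge2$, and $\mathsf c(G)=\omega(G)=\infty$.
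\end{theorem}

Theorem \ref{main} departs from the statement in \cite{FZ} in two places. In 2(b), the bound given there is $|G_0|\le3$; this is only a slip, since the proof there first discards $1_G$. In 2(c), the condition on $I\cap J$ is absent there, and Example \ref{example} shows that it is needed.

We keep the notation of Theorem \ref{main} and put
\[
F=\mathcal F(G_0),\qquad H_0=\mathcal B(G_0\cap\langle\alpha\rangle),\qquad \mathfrak r=H\setminus H_0 .
\]
Thus $\mathfrak r$ is the ideal of product-one sequences containing a reflection. Define a homomorphism $w\colon\mathsf q(F)\to\Z^2$ on $G_0$ by $w(\alpha^a)=(a,0)$ and $w(\alpha^a\tau)=(a,1)$. Its second coordinate, denoted by $r$, counts reflections. The monoid $H_0=\{S\in F\colon w(S)=0\}$ is saturated in $F$. Consider the lattice of relations
\[
\Lambda=\Big\{u\in\Z^{G_0}\colon \sum_{g\in G_0}u_gw(g)=0\Big\}.
\]
We say that $u\in\Lambda$ \emph{fits} $S\in\mathsf q(F)$ if $|u_g|\le\mathsf v_g(S)$ and $u_g\equiv\mathsf v_g(S)\pmod 2$ for all $g\in G_0$. The next lemma reformulates Claim A in the proof of \cite[Theorem 5.1.1]{FZ}.

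\begin{lemma}\label{signs}
Every $S\in H$ has a fitting vector. Conversely, if $S$ has a fitting vector and $r(S)>0$, then $S\in H$.
\end{lemma}

\begin{proof}
A sequence $g_1\bdot\ldots\bdot g_n$ has a fitting vector if and only if $\sum\varepsilon_iw(g_i)=0$ for some signs $\varepsilon_i$. For $g_i=\alpha^{a_i}\tau^{e_i}$ with $e_i\in\{0,1\}$, we have
\[
g_1\cdots g_n=\alpha^{\sum\varepsilon_ia_i}\,\tau^{\sum e_i},\qquad\text{where }\varepsilon_i=(-1)^{e_1+\dots+e_{i-1}}.
\]
The reflections receive alternating signs, so $g_1\cdots g_n=1_G$ implies $\sum\varepsilon_iw(g_i)=0$. Conversely, in a vanishing signed sum equally many reflections carry each sign. If there are any, list the rotations with sign $+$, a reflection with sign $+$, the rotations with sign $-$, and then the other reflections with signs $-,+,\ldots,-$. The product in this order is $1_G$.
\end{proof}

A vector that fits $S$ also fits $S\bdot T^{[2]}$. Therefore
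\begin{equation}\label{absorb}
S\bdot T^{[2]}\in\mathfrak r\quad\text{whenever } S\in H,\ T\in F,\text{ and } r(S\bdot T)>0 .
\end{equation}
By (F2) and Lemma \ref{dickson}, we can fix $K\in\N$ such that all atoms of $H_0$ have length at most $K$ and
\begin{equation}\label{core}
\text{every } S\in\mathfrak r \text{ has the form } S_0\bdot T^{[2]} \text{ with } S_0\in\mathfrak r,\ |S_0|\le K,\ T\in F .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}.1]
By Lemma \ref{primes}, $H$ is a G-monoid. Put $\Gamma=\langle G_0\rangle$. As the kernel of $F\to\Gamma/\Gamma'$, the monoid $H^*$ is saturated in $F$, hence finitely generated and Krull. If $G_0\subseteq\langle\alpha\rangle$, then $H=H^*$ and nothing remains to be proved. So let $t\in G_0$ be a reflection.

\emph{The $v$-noetherian property.} Let $\emptyset\ne X\subseteq H$, and let $X_0$ be the set of elements of $X$ with the fewest reflections. Choose a finite $E\subseteq X$ with $X\subseteq E\bdot F^{[2]}$. After adding at most two elements, $E\cap X_0$ is nonempty, and $w$ is constant on $E\cap X_0$ only if it is constant on $X_0$. Let $y\in(H:E)$ and $S\in X$. Then $y\bdot X\subseteq H\bdot F^{[2]}$, so $y\bdot S\in H$ by \eqref{absorb} unless $r(y\bdot S)=0$. In that case $S\in X_0$ and $y\bdot(E\cap X_0)\subseteq H_0$. Thus $w$ has the constant value $-w(y)$ on $E\cap X_0$, hence on $X_0$, and so $y\bdot S\in H_0$. This proves $(H:E)=(H:X)$.

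\emph{The complete integral closure.} Write $\Gamma\cap\langle\alpha\rangle=\langle\beta\rangle$. Then $\Gamma=\langle\beta,t\rangle$, $\Gamma'=\langle\beta^2\rangle$, and $\Gamma/\Gamma'$ embeds into $C_2\times C_2$. Every element of $\Gamma$ is a product of elements of $G_0$, because $g^{-1}\in\{g,tgt\}$ for all $g\in G$. Since the elements of $\Gamma'$ are squares in $\Gamma$, each $S\in H^*$ therefore admits a $U_S\in F$ with $S\bdot U_S^{[2]}\in H$. Choose a finite $E\subseteq H^*$ with $H^*\subseteq E\bdot F^{[2]}$, and put $C=(t\bdot\prod_{S\in E}U_S)^{[2]}$. By \eqref{absorb}, $C\bdot H^*\subseteq H$. Hence $H^*\subseteq\widehat H\subseteq\widehat{H^*}=H^*$ and $C\in(H:\widehat H)$.

\emph{The class group.} Membership in $H^*$ depends only on the parity vector, so $\mathsf q(H^*)$ is the kernel of $\mathsf q(F)\to\Gamma/\Gamma'$. Let $e_g=1$ if $g$ has odd multiplicity in some element of $H^*$, and $e_g=2$ otherwise. We always have $g^{[2]}\in H^*$. If $e_g=1$, then some $S\in H^*$ has $\mathsf v_g(S)=1$, and $g=\gcd(S,g^{[2]})$. So the inclusion of $H^*$ in the free abelian monoid with basis $\{g^{[e_g]}\colon g\in G_0\}$ is a divisor theory, and $\mathcal C(H^*)$ embeds into $\Gamma/\Gamma'$.
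\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.2]
By (F2), we may assume that $G_0$ contains a reflection $t$. Since $\mathfrak X(H)$ is finite, the question is whether $H$ equals $H^\circ=\bigcap_{\mathfrak p\in\mathfrak X(H)}H_{\mathfrak p}$.

Suppose that $G_0$ contains a rotation $g\ne1_G$. Then $g^{[2]}\notin H$, but $g^{[2]}=(g^{[2]}\bdot t^{[2]})/t^{[2]}$ lies in $H_{\mathfrak p_h}$ for all $h\ne t$. If $G_0$ contains a second reflection, then $g^{[2]}$ lies in $H_{\mathfrak p_t}$ as well. If $t$ is the only reflection and no two rotations in $G_0$ have opposite signs, then $\emptyset\ne\mathfrak p_g\subsetneq\mathfrak p_t$, so $\mathfrak p_t\notin\mathfrak X(H)$. In both situations $g^{[2]}\in H^\circ\setminus H$, and none of (a)--(c) holds. Two cases remain.

\smallskip
\noindent\textbf{Case 1:} $G_0\setminus\{1_G\}$ consists of reflections.

\noindent\textbf{Case 2:} $t$ is the only reflection in $G_0$, and $G_0$ contains rotations of both signs.
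\smallskip

In either case, for each $g\in G_0$ there is a $P_g\in H$ with support $G_0\setminus\{g\}$. We may take $\prod_{h\ne g}h^{[2]}$, except for $g=t$ in Case 2, where the presence of both signs provides such a sequence in $H_0$. The ideals $\mathfrak p_g$, which are nonempty, are thus pairwise incomparable, and so $\mathfrak X(H)=\{\mathfrak p_g\colon g\in G_0\}$.

By a \emph{class} we mean a coset of $2\Lambda$ in $\Lambda$. Since $\Z^2$ is torsion-free, two vectors of $\Lambda$ lie in the same class if and only if they are congruent modulo $2$. Define $d_g\in\N_0$ by $\{u_g\colon u\in\Lambda\}=d_g\Z$, and call $u\in\Lambda$ \emph{small} if $u_g\in\{0,\pm d_g\}$ for all $g$. On a class, the coordinate $u_g$ runs through $2d_g\Z$ or through $d_g+2d_g\Z$. So a vector is small if and only if it minimizes every $|u_g|$ within its class.

\smallskip
\noindent\textbf{Claim A.} \emph{$H$ is weakly Krull if and only if every class contains a small vector.}
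\smallskip

Suppose that $H=H^\circ$ and let $c$ be a class. Define $S\in F$ by $\mathsf v_g(S)=\min\{|u_g|\colon u\in c\}$, except that in Case 2, where $u_t=0$ on all of $\Lambda$, we set $\mathsf v_t(S)=2$. Given $g\in G_0$, a vector $u\in c$ with minimal $|u_g|$ fits $S\bdot P_g^{[2n]}$ for large $n$. This sequence contains a reflection or is a power of $1_G$, so it lies in $H$. Thus $S\in H_{\mathfrak p_g}$ for all $g$, and hence $S\in H$. A vector fitting $S$ belongs to $c$ and is small.

Conversely, suppose that every class contains a small vector, and let $S\in H^\circ$. For each $g$, write $S=A_g/B_g$ with $A_g,B_g\in H$ and $\mathsf v_g(B_g)=0$. The difference $u^{(g)}$ of vectors fitting $A_g$ and $B_g$ has the parity vector of $S$, and $|u^{(g)}_g|\le\mathsf v_g(S)$. All $u^{(g)}$ lie in one class, and a small vector of that class therefore fits $S$. In particular $S\in F$, and $S\in H$ if $r(S)>0$. If $r(S)=0$, then $S$ is a power of $1_G$ in Case 1. In Case 2 we then have $A_t,B_t\in H_0$, so $S\in H_0$. This proves Claim A.

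\smallskip
The coordinate at $1_G$ is unconstrained in $\Lambda$ and can always be reduced to $0$ or $1$. So in applying Claim A we may assume $1_G\notin G_0$. Call a nonzero $u\in\Lambda$ a \emph{circuit} if its integer multiples are the only vectors of $\Lambda$ that vanish outside its support. A small vector in the class of a circuit $u$ is a multiple $ku$ with $|k|\le1$, and $k\neq0$ because $u\notin2\Lambda$. Hence
\begin{equation}\label{circuits}
\text{if $H$ is weakly Krull, then every circuit is small.}
\end{equation}

In Case 1, the vectors $w(g)\in\Z^2$ are pairwise linearly independent. If $|G_0|\le3$, then $\Lambda=\Z u$ for some $u$, and the small vectors $0$ and $u$ represent all classes. Otherwise choose four reflections. The relations among them form a lattice of rank two, which meets at most four classes. It contains five vectors with distinct supports, namely $0$ and a circuit for each three of the four reflections. Two of the five lie in one class. They cannot both be small, because small vectors in one class have the same support. By \eqref{circuits}, $H$ is not weakly Krull.

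In Case 2, write $A=\{a\colon\alpha^a\in G_0\}=I\cup(-J)$ with $I,J\subseteq\N$, and identify $\Lambda$ with $\{u\in\Z^A\colon\sum u_aa=0\}$. Any two distinct $a,a'\in A$ support a circuit, with $|au_a|=|a'u_{a'}|=\lcm(a,a')$. If $H$ is weakly Krull, then \eqref{circuits} gives
\[
|a|d_a=\lcm(a,a')=|a'|d_{a'} .
\]
So $m=|a|d_a$ is independent of $a$, and the numbers $d_a=m/|a|$, for $a\in A$, are pairwise coprime. Thus the numbers $b_i=m/i$, for $i\in I\cup J$, are pairwise coprime, $b_i=1$ for $i\in I\cap J$, and $\gcd(I\cup J)=m/\prod b_i$. This is (c).

Conversely, assume (c). Then the numbers $b_{|a|}$, for $a\in A$, are pairwise coprime, and $|a|b_{|a|}$ is constant. In the variables $z_a=\sgn(a)u_a/b_{|a|}$ the equation of $\Lambda$ reads $\sum z_a=0$, and coprimality forces each $z_a$ to be an integer. So $\Lambda$ becomes $\{z\in\Z^A\colon\sum z_a=0\}$, and the vectors with entries in $\{0,\pm1\}$ are small. Any $z$ in this lattice has an even number of odd entries. Replacing half of them by $1$, the other half by $-1$, and the even entries by $0$ yields a small vector in the class of $z$. By Claim A, $H$ is weakly Krull.

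Finally, $\{\alpha^i,\alpha^{-j},\alpha^k\tau\}$ satisfies (c) with $b_i=j/\gcd(i,j)$ and $b_j=i/\gcd(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.3]
Since $G_0$ is finite, (c) and (e) are equivalent. Facts (F3) and (F4) give (e) $\Rightarrow$ (a) $\Rightarrow$ (b).

(b) $\Rightarrow$ (d) Suppose that $G_0$ contains a rotation $g\ne1_G$ and a reflection $t$. Then $A_n=g^{[2n]}\bdot t^{[2]}$ is an atom, as each of its nonempty product-one subsequences contains both copies of $t$. It divides $A_1^{[n]}=A_n\bdot t^{[2n-2]}$ but no lower power of $A_1$. So $\omega(G_0)\ge n$ for all $n\in\N$.

(d) $\Rightarrow$ (e) Either $H=H_0$ and (F2) applies, or $F^{[2]}\subseteq H$ and Lemma \ref{dickson} gives $H=E\bdot F^{[2]}$ with $E$ finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.4]
Sets of lengths are finite and $\rho_k(G_0)\le k\rho(G_0)$, so (d) $\Rightarrow$ (b) $\Rightarrow$ (c).

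(a) $\Rightarrow$ (e) and (c) $\Rightarrow$ (e) If (e) fails, then $G_0$ contains a reflection $t$, a positive rotation $g$, and a negative rotation $h$. Let $U=g^{[i]}\bdot h^{[j]}$ be the unique atom over $\{g,h\}$. The identity
\[
\big(g^{[2ni]}\bdot t^{[2]}\big)\bdot\big(h^{[2nj]}\bdot t^{[2]}\big)=t^{[2]}\bdot t^{[2]}\bdot U^{[2n]}
\]
displays factorizations of lengths $2$ and $2n+2$, so $\rho_2(G_0)=\infty$. In any factorization of this element containing $t^{[2]}$, exactly one further atom contains $t$ and all others equal $U$. That further atom is $t^{[2]}$ times a power of $U$, hence is $t^{[2]}$. So the factorization has length $2n+2$, and $\mathsf t(H,t^{[2]})=\infty$.

(e) $\Rightarrow$ (a) and (e) $\Rightarrow$ (d) By (F3), we may assume that $G_0$ contains a reflection. The term $1_G$ contributes only a free direct factor to $H$, so we may also assume $1_G\notin G_0$. Then every nonempty $S\in H$ lies in $\mathfrak r$. If an atom $A$ is written as $S_0\bdot T^{[2]}$ according to \eqref{core}, then $r(T)=0$, for otherwise $T^{[2]}\in\mathfrak r$. Hence $2\le r(A)\le K$. Let $R$ be the largest value of $r$ on atoms. Then
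\begin{equation}\label{lengths}
r(S)/R\le\min\mathsf L(S)\le\max\mathsf L(S)\le r(S)/2\qquad\text{for all }S\in H .
\end{equation}
If $A$ is an atom with $r(A)=R$, then $A^{[2]}$ is a product of $R$ squares that each contain a reflection. So the elasticity equals $R/2$ and is attained at $A^{[2]}$.

Now fix an atom $U$. Choose a finite $E\subseteq U\bdot\mathfrak r$ with $U\bdot\mathfrak r\subseteq E\bdot F^{[2]}$, and let $n$ bound the lengths of its elements. Let $z$ be a factorization of some $S\in U\bdot H$ with $S\ne U$, so that $S\in S_0\bdot F^{[2]}$ for some $S_0\in E$. Select at most $n$ atoms of $z$ whose product has $S_0$ as a subsequence. By linear algebra over $\mathbb F_2$, the sum of the parity vectors of the remaining atoms is a sum of at most $|G_0|$ of them. Select these atoms too. The product $B$ of all selected atoms lies in $S_0\bdot F^{[2]}\subseteq U\bdot\mathfrak r$, so it has a factorization containing $U$. Substituting it in $z$ and applying \eqref{lengths} to $B$, we get $\mathsf t(H,U)\le(n+|G_0|)R/2$.
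\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.5]
It suffices to prove $\mathsf c(G_0)<\infty$. Indeed, $\Delta(G_0)$ is then finite by (F4), and Lemma \ref{unions} applies by part 4.

For $S\in F$, let $\ell_+(S)$ count the terms that are not positive rotations, let $\ell_-(S)$ count the terms that are not negative rotations, and put $\ell=\min\{\ell_+,\ell_-\}$. Both $\ell_+$ and $\ell_-$ are additive and are at least $1$ on atoms. Therefore
\begin{equation}\label{ell}
\max\mathsf L(S)\le\ell(S)\qquad\text{for all }S\in H .
\end{equation}
Let $\mathcal V\subseteq H$ be the finite set of all squares of the forms
\[
g^{[2]}\quad(g\in G_0,\ g^2=1_G),\qquad(\alpha^a)^{[2b]}\bdot(\alpha^{-b})^{[2a]}\quad(a,b\in\N,\ \alpha^a,\alpha^{-b}\in G_0).
\]
Fix an integer $Q\ge 2K$ with $Q\ge2K+|V|$ for all $V\in\mathcal V$, and put $M=Q|G_0|$. Call $S\in H$ \emph{rich in} $V\in\mathcal V$ if $\mathsf v_g(S)\ge Q$ for all $g\in\supp(V)$. We make two observations.
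\begin{itemize}
\item[(i)] If $S$ is rich in no $V\in\mathcal V$, then $\ell(S)\le M$. Indeed, the terms of multiplicity at least $Q$ are then all positive rotations or all negative rotations.
\item[(ii)] If $S$ is rich in $V$, then $S/V\in H$. For $S\in H_0$ this holds by saturation. For $S\in\mathfrak r$, write $S=S_0\bdot T^{[2]}$ as in \eqref{core}. Then the square $V$ is a subsequence of $T^{[2]}$, and \eqref{absorb} applies.
\end{itemize}
By (ii) and $Q>|V|$, no atom is rich in any $V$. So $\ell(A)\le M$ for every atom $A$.

\smallskip
\noindent\textbf{Claim B.} \emph{If a product $B$ of $m$ atoms is rich in $V$, then $B/V$ has a factorization of length at most $mM$.}
\smallskip

If $\ell(B)\le mM$, this follows from (ii) and \eqref{ell}. Suppose that $\ell(B)>mM$. Let $B_+$ be the product of those of the $m$ atoms with $\ell_+\le M$, and let $B_-$ be the product of the others, which have $\ell_-\le M$. Then
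\[
\ell_+(B_+)+\ell_-(B_-)\le mM .
\]
Some atom has $\ell_->M$ and thus belongs to $B_+$, and some atom has $\ell_+>M$ and belongs to $B_-$. These two atoms are longer than $K$, so they are not in $H_0$. Hence $B_+,B_-\in\mathfrak r$, and we may write $B_\pm=S_\pm\bdot T_\pm^{[2]}$ as in \eqref{core}. By the choice of $Q$, we have $V=W^{[2]}$ for a subsequence $W$ of $T_+\bdot T_-$. Deleting the terms of $W$ from $T_+$ and $T_-$ gives $B/V=B_+'\bdot B_-'$, where $B'_\pm\in\mathfrak r$ is a subsequence of $B_\pm$. Applying \eqref{ell} to these two factors proves Claim B.

\smallskip
Put $N=Q+2QM$. We show by induction on $|S|$ that any two factorizations of $S\in H$ are joined by a chain with steps of distance at most $N$. If $S$ is rich in no $V\in\mathcal V$, then all its factorizations have length at most $M$, and one step suffices.

Otherwise fix a $V$ in which $S$ is rich, and fix a factorization $y$ of $V$. Let $z$ be any factorization of $S$. Since $|\supp(V)|\le2$, some product $B$ of at most $2Q$ atoms of $z$ is rich in $V$. Replace these atoms by $y$ and the factorization of $B/V$ from Claim B. This is a step of distance at most $N$, and it leads to $y$ times a factorization of $S/V$. By the induction hypothesis for $S/V$, all factorizations of this form are joined to one another. Hence $\mathsf c(G_0)\le N$.
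\end{proof}

The following example can be checked independently of Claim A.

\begin{example}\label{example}
Let $G_0=\{\tau,\alpha^2,\alpha^{-2},\alpha^3\}$. With $I=\{2,3\}$, $J=\{2\}$, $b_2=3$, and $b_3=2$, this set satisfies the condition in \cite[Theorem 5.1.2]{FZ}. However, $\mathcal B(G_0)$ is not weakly Krull.
\end{example}

\begin{proof}
The sequence $S=\alpha^2\bdot(\alpha^3)^{[2]}\bdot\tau^{[2]}$ is not in $H$, since $\pm2\pm3\pm3\ne0$. On the other hand $2+2+2-3-3=0$, so $S\bdot T\in H$ when $T$ is any of the product-one sequences
\[
\alpha^2\bdot\alpha^{-2},\qquad(\alpha^2)^{[2]}\bdot\tau^{[2]},\qquad(\alpha^{-2})^{[2]}\bdot\tau^{[2]} .
\]
Each $g\in G_0$ is absent from one of them, so $S\in H_{\mathfrak p_g}$ for all $g\in G_0$.
\end{proof}

Since $\mathcal B(\{\tau,\alpha^{-2},\alpha^3\})$ is weakly Krull, adjoining the inverse of a rotation can destroy this property. The step that fails in the original proof is thus \cite[Lemma 5.5.2]{FZ}.

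\begin{proof}[Proof of Theorem \ref{whole}]
Let $S=\alpha\bdot\alpha^3\bdot\tau^{[2]}$. By Lemma \ref{signs}, $S^{[2]}$ and $S^{[3]}$ are product-one sequences and $S$ is not, so $\mathcal B(G)$ is not seminormal. We have $\alpha^{[2]}=(\alpha^{[2]}\bdot t^{[2]})/t^{[2]}$ for every reflection $t$, so $\alpha^{[2]}$ lies in the localization at every $\mathfrak p_g$. By Lemma \ref{primes}, $\mathcal B(G)$ is not weakly Krull.

A product-one sequence over a subset $G_0$ has the same factorizations in $\mathcal B(G_0)$ as in $\mathcal B(G)$. So Theorem \ref{main}.4, applied to $\{\alpha,\alpha^{-1},\tau\}$, shows that $\mathcal B(G)$ is not locally tame. For sets of lengths we use, as in \cite{FZ}, Kainrath's theorem \cite[Theorem 1]{Ka}: over an infinite abelian group, every finite nonempty subset of $\N_{\ge2}$ is the set of lengths of a product-one sequence. Applied to $\langle\alpha\rangle$, it determines $\mathcal L(G)$. The remaining assertions follow from this and (F4).
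\end{proof}

\end{document}
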